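# Bayesian Decision Making on Trees is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Bayesian agents who repeatedly announce which of two states they find more likely. Computing their actions is known to be NP-hard, and in fact PSPACE-hard, on networks where the same evidence reaches an agent along many routes. We prove that the problem is PSPACE-complete on rooted trees, where no evidence can be counted twice. The result holds for trees of bounded degree with i.i.d. signals of any fixed accuracy, even if the posterior is promised to be almost entirely concentrated on one state. On such trees, dynamic programming computes the action at time $t$ in $2^{O(t)}\mathrm{poly}(n)$ steps. We show that the exponent is optimal up to a constant factor under the Exponential Time Hypothesis.

**Keywords:** observational learning, Bayesian decision theory, computational complexity, inference on trees.

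## 1. Introduction

Opinions often travel through a hierarchy. Field offices advise regional offices, these advise headquarters, and everyone revises her recommendation as reports come in. The rational benchmark for exchanging opinions goes back to Aumann (1976) and Geanakoplos and Polemarchakis (1982). Gale and Kariv (2003) formulated it for networks in which agents observe each other's actions.

Hązła, Jadbabaie, Mossel and Rahimian (2021) proved that following this benchmark is NP-hard. The usual explanation for the difficulty is redundancy: two neighbors may have been influenced by the same signal, and a rational listener must correct for it. The known reductions exploit exactly this effect.

A hierarchy has no redundancy. In a rooted tree, the reports of different neighbors are independent given the state, and nobody hears an echo of her own opinion. If agents report their full beliefs, the computation is easy. We show that if they report only their preferred action, trees are as hard as arbitrary networks.

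### 1.1. Our contributions

We strengthen the hardness theorem of Hązła et al. (2021) for the binary action model, and also its later upgrade to PSPACE-hardness (Hązła et al. 2019). In the table, $n$ is the number of agents. The last column bounds the posterior of the less likely state in the hard instances.

| Result | Hardness | Network | Signals | Posterior |
|---|---|---|---|---|
| Hązła et al. (2021) | NP | many routes, unbounded degree | can be i.i.d. | exponentially small |
| Hązła et al. (2019) | PSPACE | many routes, unbounded degree | 50 distributions | $\exp(-n^{\alpha})$, any $\alpha<1$ |
| Theorem 1 | PSPACE | **tree of bounded degree** | i.i.d., any accuracy | $\exp(-\sqrt n)$ |
| Theorem 2 | PSPACE | **tree** | i.i.d., any informative binary law | $\exp(-\Omega(n))$ |

The problem lies in PSPACE on all networks, so the complexity class is exact. Our instances also use a number of rounds linear in the size of the encoded formula, which gives the optimal dependence on $t$ (Corollary 1).

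Section 2 describes the model. Section 3 states the hardness results and outlines their proof, and Section 4 gives the matching algorithms. Complete proofs of the hardness results are in the appendices.

### 1.2. Related work

The closest work is Hązła et al. (2019). We borrow three ideas from it and from Hązła et al. (2021):

- a chain of observers who know fewer and fewer variables of a quantified formula;
- an extra signal, one of whose values is possible only if the formula is satisfied;
- auxiliary signals that cancel the side effects of a test.

In those papers a variable is a signal that many agents observe. On a tree this is unavailable, and we need a different way to use a variable twice.

Efficient algorithms are known for complete graphs (Mossel and Tamuz 2013), Gaussian signals (Mossel, Olsman and Tamuz 2016) and transitive networks (Hązła et al. 2021). Aaronson (2005) gives an efficient approximate protocol for two agents. For undirected trees of degree $d$, Kanoria and Tamuz (2013) reduce the cost of round $t$ from doubly exponential to $2^{O(td)}$. Proposition 1 below is the simpler rooted version of their dynamic program. Liu (2026) studies a single decision maker whose signal is generated by an arbitrary circuit. In our instances, the only input besides the history is a tree.

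## 2. The Bayesian Group Decision Model

The state $\theta\in\{0,1\}$ is uniformly distributed, and $\mathbb P_\theta$ denotes probability conditioned on it. Each of $n$ agents receives a private signal in $\{0,1\}$. Given $\theta$, the signals are i.i.d., with
$$\mathbb P_1(\text{signal}=1)=p,\qquad \mathbb P_0(\text{signal}=1)=q,\qquad 0<q<p<1 .$$
The numbers $p,q$ are fixed rationals. If $q=1-p$, we say that the signals have *accuracy* $p$.

The network is a rooted tree in which every agent observes her children. Its *degree* is the largest number of children of an agent. At time $t=0,1,\dots$, the history of agent $i$ consists of her signal and the earlier actions of herself and her children. She forms the posterior $\mu_{i,t}$ and takes the action $a_{i,t}\in\{0,1\}$ that names the more likely state. Ties are resolved in favor of $0$. All of this is common knowledge.

**Problem 1 (GROUP-DECISION).** Given the network, an agent $i$, and a history of $i$ at time $t$ that has positive probability, determine $a_{i,t}$.

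### 2.1. Log-likelihood ratios

The log-likelihood ratio of an event $E$ is $\log(\mathbb P_1(E)/\mathbb P_0(E))$. Write $\phi_{i,t}=\log(\mu_{i,t}(1)/\mu_{i,t}(0))$. An agent's *word* is the sequence of her actions so far.

Different children depend on disjoint sets of signals. Hence $\phi_{i,t}$ is the sum of the log-likelihood ratios of $i$'s signal and of her children's words. A word that ends in $0$ is a union of histories with nonpositive log-likelihood ratio, so its own ratio is nonpositive. Induction on time gives the following.

**Fact 1.** If all signals are $0$, then all actions are $0$.

**Example 1 (Using a bit twice).** An agent announces her signal $z$. Later she receives two independent reports at once, each wrong with probability $\delta$ and far more reliable than $z$. She changes her action only if both contradict $z$. If she keeps action $1$, her observer multiplies his odds by
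$$\frac{1-\delta^2}{1-(1-\delta)^2}\approx\frac1{2\delta}.$$
If she keeps action $0$, he divides them by the same factor. Thus $z$ moves the observer's belief a second time, at a moment and with a strength that the network designer can choose.

## 3. Hardness of Bayesian Decisions

**Theorem 1 (Bounded-degree trees).** For every rational $p\in(1/2,1)$ there is a constant $\Delta$ with the following property. GROUP-DECISION is PSPACE-complete on rooted trees of degree at most $\Delta$ with i.i.d. signals of accuracy $p$. Moreover, on such trees it is PSPACE-hard to distinguish $\mu_{i,t}(0)\le\exp(-\sqrt n)$ from $\mu_{i,t}(1)\le\exp(-\sqrt n)$.

**Theorem 2 (Exponential concentration).** Fix any rationals $0<q<p<1$. On rooted trees with i.i.d. signals, it is PSPACE-hard to distinguish $\mu_{i,t}(0)\le\exp(-\Omega(n))$ from $\mu_{i,t}(1)\le\exp(-\Omega(n))$.

*Proof sketch.* We first work with an idealized *machine* (Appendix A). Its agents receive strong independent bits at scheduled times, and log-likelihood ratios become differences of integer costs.

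Appendix B encodes a quantified Boolean formula in a machine whose main part is a path. Each variable is stored in a side agent who behaves as in Example 1, so it can be used several times. Agents along the path display the variables, test the clauses, and otherwise repeat what they hear.

Higher on the path, an agent can mask the displayed value of one variable. Her observer must then sum over both values, which implements an existential quantifier. Another kind of agent implements negation. At the root the history is fixed, and the sign of its log-likelihood ratio is the truth value of the formula.

Appendix C realizes the machine with i.i.d. signals, given subtrees that deliver a very reliable bit after much weaker preliminary evidence. Appendix D builds such subtrees with bounded degree, and Appendix E fixes the parameters. ∎

### 3.1. Revealed beliefs

When agents announce their posteriors, rooted trees admit a polynomial-time algorithm (Hązła et al. 2021, Subsection 4.3). Unless P = PSPACE, Theorem 1 therefore separates the two models on the same networks. The hardness comes from the coarseness of the messages.

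### 3.2. Scope of the reduction

The hard histories are worst-case and have tiny probability. The time $t$ grows with the formula, which is unavoidable in Theorem 1 by Proposition 1. Our links are directed, and the proof uses this, whereas the networks of Hązła et al. (2019, 2021) can be made undirected. The constant $\Delta$ is very large and has not been optimized.

## 4. Algorithms for Bayesian Choice

**Proposition 1.** GROUP-DECISION is in PSPACE. On rooted trees of degree at most $\Delta$ it can be solved in time $2^{O(\Delta t)}\mathrm{poly}(n)$.

*Proof.* The first claim was observed by Hązła et al. (2021). Enumerate the signal profiles, and test each against the history by recursively computing earlier actions. The recursion has depth $t$ and uses polynomial space per level.

For the second claim, work from the leaves upward. For each agent, tabulate the probability under each state of every word of length at most $t$. Her signal and her children's words take at most $2^{\Delta t+1}$ joint values. The children's tables give the probability of each value and the word it induces. All probabilities have $O(n)$ bits. ∎

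The Exponential Time Hypothesis (ETH) implies that 3-SAT with $m$ variables and clauses in total cannot be solved in time $2^{o(m)}$ (Impagliazzo, Paturi and Zane 2001). The reduction for Theorem 1 has $n=\mathrm{poly}(m)$ and $t=O(m)$. Applying it to existential formulas gives the following.

**Corollary 1.** Under ETH, no algorithm solves GROUP-DECISION on the trees of Theorem 1 in time $2^{o(t)}\mathrm{poly}(n)$.

## 5. Conclusions and Open Problems

Bayesian decisions remain PSPACE-complete after removing redundant routes, feedback, large neighborhoods and differences in signal quality, all at once. We have not settled the case of undirected trees, which is the setting of Kanoria and Tamuz (2013). There, lower agents react to the tests performed above them and can disclose the information that our reduction keeps hidden. It is also open whether Theorem 1 holds with $\Delta=2$.

## Appendix A. Machines

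A *machine* is a rooted tree of *processors* together with a finite set of *sources*. A source $s$ belongs to one processor and has a positive integer weight $a_s$ and an arrival round. It carries a bit $x_s\in\{+1,-1\}$. For a nonempty set $E$ of bit vectors, define
$$\mathrm{cost}_0(E)=\min_{x\in E}\sum_{s:\,x_s=+1}a_s,\qquad \mathrm{cost}_1(E)=\min_{x\in E}\sum_{s:\,x_s=-1}a_s,$$
and let the *score* of $E$ be $\mathrm{cost}_0(E)-\mathrm{cost}_1(E)$.

A processor is *awake* from the first round in which a source arrives in her subtree. In each round $r=1,2,\dots$, the awake processors act from the leaves upward. A processor knows the bits of her own sources that have arrived, and the symbols output by her children up to and including round $r$. Her *score* is the score of the set of vectors compatible with this knowledge. She outputs the symbol $1$ if it is positive, and $0$ otherwise.

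The costs and score of a processor's *word* are those of the set of vectors that produce it. They are what her parent uses, and the score of the word can differ from her own score.

**Fact 2.**

1. A processor's score is the sum of $a_sx_s$ over her arrived sources, plus the scores of the words of her awake children.
2. The score of a word lies between the least and the greatest current score of its author, taken over the vectors that produce the word.
3. In a round with no arrival in her subtree, a processor repeats her symbol, and the costs of her word do not change.

*Proof.* Costs add over constraints on disjoint sets of sources, which gives (1).

The vectors producing a word form a union of knowledge sets $E_j$ of its author, and each cost of the union is the minimum over $j$. The score of the union is at least that of the $E_j$ minimizing $\mathrm{cost}_0$, and at most that of the $E_j$ minimizing $\mathrm{cost}_1$. This gives (2).

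Part (3) follows by induction from the leaves. ∎

In particular, suppose that all terms in (1) other than the word of one child add up to zero. Then by (2) the processor outputs that child's current symbol. We say that she *copies* the child.

## Appendix B. The Reduction from Quantified Boolean Formulas

Deciding the truth of $\Phi=Q_1y_1\cdots Q_ly_l\,f(y)$, with $f$ a 3-CNF formula, is PSPACE-complete (Stockmeyer and Meyer 1973). Let $m$ be the total number of variables and clauses.

**Proposition 2.** Given $\Phi$ and a positive multiple $W$ of $4$, one can construct in polynomial time a machine and a *transcript*, meaning a value of the root's knowledge in the last round, with these properties.

- **(a)** The processors form a path from the root, called the *spine*, with at most one extra childless processor, called a *cell*, attached to each spine processor. There are $O(m)$ processors and rounds, and each processor has at most 60 sources. Five weights are $O(W)$, and the rest are bounded by an absolute constant.
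- **(b)** Exactly one source, the *starter*, arrives in round 1. It belongs to the lowest spine processor. For every bit vector, no awake processor ever has score zero.
- **(c)** Some bit vector produces the transcript. Its score is $(W-2)/2$ if $\Phi$ is true, and $-(W-2)/2$ otherwise. Before the last round the root copies her only child.

Throughout, $H=10^6+1$.

### B.1. Queries

Suppose that during three consecutive rounds a processor's score has the form $R+S$. Here $S$ is constant, while $R$ starts from a value $R_0\le0$ and changes through three *control sources*, one per round. Assume $|S|,|c|\le G/4$ for integers $G>0$ and $c$.

Give the control sources weights $G-R_0$, $G-c$, $G+c$ and *intended bits* $+1,-1,-1$. With these bits, $R$ takes the values $G,c,-G$. We call this a *query*, and call the middle symbol its *answer*.

**Lemma 1.** The first symbol is $1$ and the third is $0$ if and only if all three control bits are as intended. In that case the answer is $1$ exactly when $S+c>0$. Whenever the first symbol is $1$, the scores in the other two rounds are at most $4G$ in absolute value.

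*Proof.* The intended bits give the stated symbols. A wrong first bit gives $R\le-G$ and first symbol $0$. If the first bit is right and another is wrong, then in the third round $R\ge G-2|c|\ge G/2$, and the symbol is $1$. Finally, a right first bit keeps $|R|\le3G$. ∎

### B.2. Cells

Let $A_k=100\cdot2^k$. A cell receives sources in *steps*. In step $0$ she receives one source of weight $A_0$, whose bit we call $z$. In step $k\ge1$ she receives two sources of weight $A_k$. She is *faithful* as long as none of these pairs equals $(-z,-z)$.

**Lemma 2.** A faithful cell outputs $1$ if $z=+1$ and $0$ if $z=-1$. Her symbol flips at the first unfaithful step. After a faithful step $k$, her word has costs $(A_0+\dots+A_k,\,0)$ if $z=+1$, and the reversed pair if $z=-1$. Consequently the score of her word changes by $A_kz$ at a faithful step $k$, and by $-2A_kz$ if $k$ is the first unfaithful step.

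*Proof.* By symmetry let $z=+1$. While the cell is faithful, her score is at least $A_0$. At the first unfaithful step it is at most $A_0+2(A_1+\dots+A_{k-1})-2A_k<0$.

So the constant word says exactly that $z=+1$ and that each pair contains a $+1$. Each pair then contributes costs $(A_k,0)$. A first flip says instead that the last pair is $(-1,-1)$, which contributes $(0,2A_k)$. ∎

### B.3. Testing the clauses

Add a new variable $u$, as a positive literal, to every clause of $f$. Then bound the number of occurrences as in Tovey (1984): replace the occurrences of each variable $v$, including $u$, by fresh copies $v^1,\dots,v^d$, and add the clauses $v\to v^1\to\dots\to v^d\to v$.

Call the resulting formula $\psi$ and its variables $z_1,\dots,z_N$, with $+1$ meaning true. Each clause has at most four literals, each variable occurs in at most three clauses, and $u$ occurs in two. Every $y$ extends to a solution of $\psi$ with $u=+1$. It extends to a solution with $u=-1$ if and only if $f(y)=1$.

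The spine begins, from the bottom, with processors $V_1,\dots,V_N$, followed by one processor per clause of $\psi$. Processor $V_i$ has a cell whose initial bit represents $z_i$. The starter has weight $H$ and intended bit $-1$.

The rounds after the first are divided into *blocks*. Each block has an *owner*, and only the owner and her cell receive sources during it. All queries in these blocks have $R_0=-H$ and $G=H$. There are three kinds of block.

- **Read$(i,b)$**, for $b=\pm2$, is owned by $V_i$. In its first round the cell performs her next step, say step $k$, and $V_i$ receives a *balancing source* of weight $A_k-b$. Starting in that round, $V_i$ makes two queries, with $c=51$ and $c=-51$. Their required answers are $1$ and $0$.
- **Show$(i)$** is owned by $V_i$. It is one query with $c=1$ and no required answer. Let $e_i$ be the round of the answer.
- **Check$(C)$** is owned by the processor of clause $C$. It is one query with $c=2|C|-1$ and required answer $1$.

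The blocks are scheduled as follows.

1. For $i=1,\dots,N$, run Read$(i,2)$, Show$(i)$, Read$(i,-2)$.
2. For each clause $C$, read its variables in increasing order of index, with $b=2$ for a positive literal and $b=-2$ for a negative one. Run Check$(C)$. Then read the same variables in decreasing order with the opposite values of $b$.
3. Read $u$ with $b=2$.

Let $\beta_i$ be the sum of the values $b$ in the reads of $z_i$ made so far. The schedule ensures that $\sum_i|\beta_i|\le8$, and that each variable is read at most eight times. It also ensures that

$$\text{during each block, }\beta_i=0\text{ for every }V_i\text{ above the owner.}\tag{1}$$

The *pattern* of a spine processor has the symbol $0$ in round 1. In blocks owned by her or by someone below her, it has $(1,\text{required answer},0)$ for each query, with a wildcard as the answer of Show$(i)$. In all other blocks it consists of zeros.

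Call a subtree *good* if, so far, all of the following hold within it:

- the starter and the control sources have their intended bits;
- the cells are faithful;
- every balancing source of $V_i$ has bit $-z_i$;
- the checked clauses are satisfied.

**Lemma 3.** At the end of each block, the word of a spine processor fits her pattern if and only if her subtree is good. In that case the symbol at each wildcard $e_i$ is $1$ exactly when $z_i=+1$.

*Proof.* In round 1 all spine processors report the starter's bit. We continue by induction on blocks. A failure of either condition is permanent, so consider a processor $P$ for whom both hold before the current block.

*Suppose $P$ is below the owner.* Then she repeats her last symbol $0$, and nothing changes.

*Suppose $P$ is the owner.* If she has a spine child, that child's word fits its pattern. It displays every $z_i$ whose cell is awake in the child's subtree. By induction, the vectors producing this word form a product set: the starter, control and balancing bits are fixed, and each cell is faithful with a given $z_i$. Each completed query contributes zero to its score. By Lemma 2, each read contributes $A_kz_i-(A_k-b)z_i=bz_i$. The same accounting applies to $P$'s own sources and cell. Hence, using (1), she starts the block with score
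$$-H+S,\qquad S=\sum_i\beta_iz_i .$$
Her spine child gives her no new information during the block.

In Read$(i,b)$, a faithful step with balancing bit $-z_i$ changes $S$ by $bz_i$ and leaves $|S|\le8$. By Lemma 2, every other outcome changes $S$ by at least $A_k-2\ge98$ in absolute value, so that $|S|\ge90$. In all cases $|S|\le3A_7+10<H/4$. By Lemma 1, the two queries fit the pattern exactly when their control bits are as intended and $-51<S\le51$. This is exactly when the subtree stays good.

In Show$(i)$ we have $S+c=2z_i+1$. In Check$(C)$, the number $S+c$ is four times the number of true literals, minus one. Lemma 1 gives the claim in both cases.

*Suppose $P$ is above the owner.* By (1), her own sources and her cell contribute zero in total. She copies her spine child throughout the block, and the claim follows by induction up the spine. ∎

We need two consequences. The first is the following property of a spine processor.

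> **(B)** For each wildcard $e_i$ in her pattern and each $r\in\{e_i,e_i+1\}$: if her word fits her pattern before round $r$, then her score in round $r$ is at most $4H$ in absolute value.

For the wildcard $e_i$, Lemma 1 gives this bound at $V_i$. During Show$(i)$, the score of each processor above $V_i$ is the score of her spine child's word. So the bound passes upward by Fact 2(2), and (B) holds for the highest clause processor.

Second, call a word *complete* if it extends to the last arrival in its author's subtree. For the highest clause processor, the complete word with wildcards $z$ can be produced if and only if $z$ satisfies $\psi$. The product description in the proof of Lemma 3 shows that its score is $-H+2u$. It also shows that the sum of its two costs does not depend on $z$, because a fixed bit contributes its weight and a faithful cell contributes $\sum_kA_k$. So there are constants with $\kappa_0-\kappa_1=2-H$ such that the costs are

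$$(\kappa_0,\kappa_1)\ \text{ if }u=+1,\qquad(\kappa_0-2,\ \kappa_1+2)\ \text{ if }u=-1.\tag{2}$$

### B.4. Hiding a variable

We now extend the spine upward. Suppose its current top has property (B) and a wildcard $e_i$. A *hider* of $z_i$ is a new parent with two sources of weight $6H$. They arrive in rounds $e_i$ and $e_i+1$, with intended bits $+1$ and $-1$. Her pattern is the child's, with the wildcard $e_i$ replaced by $1$.

**Lemma 4.** The hider has property (B). Each cost of a complete word fitting her pattern equals $6H$ plus the minimum, over the possible values of $z_i$, of that cost for the child's corresponding word.

*Proof.* Before round $e_i$ she copies. Suppose her word fits up to that point. By (B) and Fact 2(2), the child's word has score at most $4H$ in absolute value in rounds $e_i$ and $e_i+1$, whatever its wildcard symbol is.

The hider therefore outputs the required $1$ in round $e_i$ exactly when her first bit is $+1$. If her second bit is also $+1$, she outputs $1$ in the next round, where $0$ is required. If it is $-1$, her sources cancel and she copies from then on.

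Thus her word fits exactly when both bits are as intended and the child's word fits, with either symbol at $e_i$. The other wildcards are copied. This proves the formula for the costs. In the rounds that (B) concerns for the other wildcards, her score is that of the child's word, so (B) is inherited. ∎

Say that a processor *represents* a Boolean function $F$ of her wildcard variables if she has property (B) and the following holds. For every assignment $y$, the complete word with wildcards $y$ can be produced and has costs

$$(\kappa_0-2F(y),\ \kappa_1),\qquad\text{for some constants with }\kappa_0-\kappa_1=2-H.\tag{3}$$

Add hiders for $u$ and for all the fresh copies. By (2), Lemma 4 and the properties of $\psi$, the new top represents $f(y)$. By Lemma 4 again, hiding $y_j$ turns a representation of $F$ into a representation of $\exists y_j\,F$.

### B.5. Negation

Suppose the top represents $F$, and let $W'$ be a positive multiple of $4$. A *negator of strength $W'$* is a new parent who copies until the child's word is complete. If that word fits, her score is then $2-H-2F(y)$.

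In the next round she receives a source of weight $W'$, with bit $\sigma$, and starts a query with
$$R_0=2-H,\qquad S=W'\sigma-2F(y),\qquad c=W'+1,\qquad G=H+4(W'-4).$$
Her pattern is the child's followed by $1,1,0$.

**Lemma 5.** The negator's complete word with wildcards $y$ can be produced and has score $-G+(W'-2)F(y)$. If $W'=4$, she represents $1-F$.

*Proof.* We have $S+c=1-2F(y)+W'(1+\sigma)$. By Lemma 1, her word fits exactly when the child's word fits, the control bits are as intended, and either $\sigma=+1$ or $F(y)=0$.

If $F(y)=0$, then $\sigma$ is unconstrained and contributes costs $(0,0)$. If $F(y)=1$, it contributes $(W',0)$. The control sources contribute constants $(K_0,K_1)$ with $K_0-K_1=-G-R_0$. By (3), the total costs are
$$\bigl(\kappa_0+K_0+(W'-2)F(y),\ \ \kappa_1+K_1\bigr).$$
This gives the stated score. For $W'=4$ we have $G=H$, and the pair has the form (3) for $1-F$. Property (B) is inherited because she copies in the relevant rounds. ∎

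### B.6. Proof of Proposition 2

Process the quantifiers from the inside out, using hiders, negators of strength $4$, and the identity $\forall=\neg\exists\neg$. The resulting processor has no wildcards and represents the truth value of $\Phi$.

Add a negator of strength $W$, with its parameter $G$, and above her the root. The root has one source, of weight $G-(W-2)/2$, which arrives in the round after the negator's query. The transcript consists of the negator's pattern, a final repeated $0$, and the bit $+1$ for this source. Lemma 5 gives (c).

Part (a) follows from the construction. The largest number of sources is at $V_1$, who has at most $8\cdot7+3+1=60$.

For (b), a cell's score is always an odd multiple of $100$. Every spine processor learns the starter's bit in round 1. The starter's weight is odd and every other weight is even, so her score is always odd. ∎

## Appendix C. Realizing a Machine with I.I.D. Signals

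We write $\pm\eta$ for an error of absolute value at most $\eta$. Identify the action $1$ with the bit $+1$ and the action $0$ with $-1$. A bit is *wrong* if it does not match $\theta$.

**Definition 1.** A rooted tree is a *gadget* with parameters $(M,\eta,\eta_0,T)$ if its root takes a constant action $\xi$ from time $T$ on, and the following holds. Let $w$ be her word before time $T$. For some positive function $\gamma$, for both states, both values of $\xi$ and every possible $w$,
$$\mathbb P_\theta(\xi)=e^{-M\mathbf 1[\xi\text{ wrong}]\pm\eta_0},\qquad\mathbb P_\theta(w,\xi)=\gamma(w)\,e^{-M\mathbf 1[\xi\text{ wrong}]\pm\eta}.$$

Take the machine of Proposition 2 and insert $T$ rounds without arrivals after round 1. This only repeats symbols. Let $d$ be the depth of the machine. Each processor becomes an agent, and round $r$ of a processor at depth $j$ becomes time $r+T+d+1-j$. Thus a parent acts one time step after her child in each round.

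A source of weight $a$ becomes a *collector*, an agent who observes the roots of $2a-1$ copies of the gadget. The source's bit is defined as the majority of their bits. If the source is due at time $\tau$, then $\tau\ge T+2$. Place its collector at distance $\tau-T-1$ from the processor, joined to her by a path of *relays*.

Call processors, collectors and relays *core agents*. We use the following quantities:

- $K$ is the number of core agents, and $J$ is the number of gadgets.
- $\ell$ is the largest absolute log-likelihood ratio of one signal.
- $\Lambda$ is the largest number of gadgets that belong to the starter, one processor and her cell (if any), taken together.

**Lemma 6.** Suppose that
$$\Lambda\eta+J(\eta_0+1)+K\ell\le M/4.\tag{4}$$
Then one can write down in polynomial time a history of the root that has positive probability and whose log-likelihood ratio is within $M/2$ of $M$ times the score of the transcript.

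*Proof.* **An estimate.** Let $U$ be a nonempty event determined by the core signals and by the words $w$ of at most $\Lambda$ gadgets. Let $E$ be a nonempty event determined by the gadget bits, each regarded as a source of weight one.

Expand $\mathbb P_\theta(U\cap E)$ over the core signals, those words and all gadget bits. Apply the second formula of Definition 1 to the gadgets whose words appear, and the first formula to the rest. Changing the state changes the probability of the core signals by a factor of at most $e^{K\ell}$. The sum over $E$ lies between its largest term and $2^J$ times that term. By (4),
$$\log\mathbb P_\theta(U\cap E)=\Gamma(U)-M\,\mathrm{cost}_\theta(E)\pm M/4,$$
where $\Gamma(U)$ does not depend on $\theta$. Hence
$$\log\frac{\mathbb P_1(U\cap E)}{\mathbb P_0(U\cap E)}=M\cdot\mathrm{score}(E)\pm M/2.\tag{5}$$
If $E$ depends only on the source bits, these costs agree with the machine's. Indeed, a majority of $2a-1$ bits can be attained with $a$ of them, and with no fewer.

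**Inactive agents.** Call a core agent *active* from time $T$ plus her distance to the nearest gadget root below her. For a processor, this is the time at which she wakes in the machine. By induction on time, the actions of an inactive agent are functions of the core signals and of the gadget words in her subtree.

For an inactive spine processor, only the starter's gadgets matter. A signal at distance $k$ cannot affect an action before time $k$. Every other source arrives in round $T+2$ or later, so its gadgets cannot affect the spine before round 2.

**Active agents.** We claim that an active collector or relay announces her source's bit, and that an active processor announces her machine symbol. Proceed by induction on time, and split an active agent's information into two parts.

The first part consists of her signal and of her children's actions before they became active (before time $T$, for gadget roots). By the preceding paragraphs, it is an event $U$ involving at most $\Lambda$ gadget words.

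The second part consists of her children's later actions. By induction it is an event $E$ on the gadget bits:

- For a collector, it specifies her gadgets' bits, so its score is odd and has the sign of their majority.
- For a relay, it specifies the source bit, so its score is that bit times the weight.
- For a processor, it is her knowledge in the machine, whose score is a nonzero integer by Proposition 2(b).

In each case (5) shows that she acts according to the sign of the score. This proves the claim.

**The history.** Choose a profile in which all core signals are $0$, all gadget words consist of zeros, and the gadget bits produce the transcript. It exists by Fact 1 and Definition 1. Inactive agents behave as in the all-zero profile, so they announce $0$.

The root's history therefore consists of her signal $0$, zeros from inactive children, and the transcript. Her own past actions are zeros followed by copies of her spine child's symbols. Equation (5) gives its log-likelihood ratio. ∎

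## Appendix D. Constructing Gadgets

A *star* is an agent, its *center*, who observes $D$ leaves. Her action is constant from time 1 on, and we call it the star's bit.

**Lemma 7.** There is $I=I(p,q)>0$ such that the bit of a star is wrong with probability $\exp(-ID+O(\log D))$. This holds under either state and given either value of the center's signal. In particular, for large $D$ a star is a gadget with $M=ID$, $T=1$ and $\eta,\eta_0=O(\log D)$.

*Proof.* Let $\alpha\in(q,p)$ solve
$$\alpha\log\frac pq+(1-\alpha)\log\frac{1-p}{1-q}=0.$$
The center announces $1$ when the number of ones among the leaves exceeds a threshold $\alpha D+O(1)$. The equation says that the binary Kullback–Leibler divergences $\mathrm{KL}(\alpha\|p)$ and $\mathrm{KL}(\alpha\|q)$ are equal. Call their common value $I$. Stirling's formula gives the estimate for both binomial tails. ∎

To bound the degree we use recursive majority, as in von Neumann (1956). The inner agents have signals of their own, which could build up into strong preliminary evidence. We prevent this by attaching a fresh star at regular intervals.

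**Lemma 8.** Let the signals have accuracy $p$, and let $\varepsilon>0$. There are constants $\rho$ and $D$ such that, for every $h\ge1$, there is an explicit gadget of degree at most $D$ with $O(3^{\rho h})$ agents and
$$T=2+\rho h,\qquad M\ge2^{\rho h},\qquad\eta_0=1,\qquad\eta\le\varepsilon M.$$

*Proof.* Choose $\rho\ge5$ with $2/(1.9^\rho-1)\le\varepsilon$, and then a sufficiently large even $D$. A star's bit is the majority of its $D+1$ signals. Let $\delta_0$ be its error probability, which is the same under both states.

Put $\delta_{k+1}=3\delta_k^2-2\delta_k^3$. This is the error of a majority of three independent bits with error $\delta_k$. Let $B_k=\log((1-\delta_k)/\delta_k)$. From
$$\frac{\delta_{k+1}}{1-\delta_{k+1}}=\Bigl(\frac{\delta_k}{1-\delta_k}\Bigr)^2\,\frac{3-2\delta_k}{1+2\delta_k}$$
we get $B_{k+1}\ge2B_k-\log3$. Since $B_0=\Theta(D)$ is large, it follows that $B_{k+1}\ge1.9B_k$ and $B_k\ge2^k$.

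**Construction.** The tree $\mathcal T_0$ is a root who observes the center of a star. To form $\mathcal T_h$, take a complete ternary tree of depth $\rho$ and identify its leaves with the roots of copies of $\mathcal T_{h-1}$. Let its root also observe the center of a new star. The size and degree are as claimed.

In $\mathcal T_h$, let $\xi_0$ be the bit of the new star. For $1\le j\le h$, let $\xi_j$ be the recursive majority of the bits $\xi_{j-1}$ of the copies. The bits $\xi_0,\dots,\xi_h$ depend on disjoint sets of stars, so they are independent given $\theta$. The bit $\xi_j$ has error $\delta_{\rho j}$.

We claim that at every time $t\ge2$ the root announces $\xi_j$, where $j=\min(h,\lfloor(t-2)/\rho\rfloor)$. Her actions at times $0$ and $1$ depend only on her own and her children's signals.

**A bound on nearby signals.** Call the agents of the top ternary tree and their children *near*. (In $\mathcal T_0$, these are the root and the center.) Their number is bounded in terms of $\rho$.

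By Lemma 7, conditioning on the near signals changes the joint law of all star bits by a factor $e^{O(\log D)}$. The constant depends only on $p$ and $\rho$. So adding information about near signals to an event on star bits changes its log-likelihood ratio by $O(\log D)$, which is at most $B_0/4$ for large $D$. This proves the claim for $h=0$.

**Induction on $h$.** Consider an agent of the top ternary tree at height $i\in\{1,\dots,\rho\}$ above its leaves. We show by induction on $i$ that from time $2+\rho j+i$, for $0\le j<h$, she announces the recursive majority of the bits $\xi_j$ of the copies below her. She keeps this action until the next value of $j$ takes over. Before time $2+i$, a non-root agent's actions depend only on near signals.

During the period belonging to $j$, the newest bits from her three children each have log-likelihood ratio $\pm B_k$, where $k=\rho j+i-1$. Their sum has the sign of their majority and absolute value at least $B_k$. The rest of her information contributes less:

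- Her children's older bits contribute at most $3B_k/(1.9^\rho-1)\le B_k/4$.
- The new star, if she is the root, contributes $B_0\le B_k/4$.
- Near signals contribute at most $B_0/4\le B_k/4$.

She therefore announces the majority. At times $2\le t<2+\rho$, the root knows only $\xi_0$ and information about near signals, so she announces $\xi_0$. This proves the claim.

**Parameters.** Take $\xi=\xi_h$ and $M=-\log\delta_{\rho h}\ge B_{\rho h}\ge2^{\rho h}$. The first formula of Definition 1 holds with $\eta_0=1$.

The word $w$ consists of the root's first two actions and of $\xi_0,\dots,\xi_{h-1}$. It is independent of $\xi_h$ given $\theta$, and its log-likelihood ratio is at most $\sum_{j<h}B_{\rho j}+B_0/4$ in absolute value. So the second formula holds with $\gamma(w)=\mathbb P_0(w)$ and
$$\eta=2\sum_{j<h}B_{\rho j}\le\frac{2B_{\rho h}}{1.9^\rho-1}\le\varepsilon M.\qquad∎$$

## Appendix E. Proofs of Theorems 1 and 2

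Membership in PSPACE is Proposition 1. For hardness we may assume that $m$ is large.

*Proof of Theorem 1.* Apply Proposition 2 with $W=4$. All weights are bounded, so $\Lambda$ is bounded by an absolute constant $\Lambda_0$, and $J=O(m)$. Use the gadget of Lemma 8 with $\varepsilon=1/(8\Lambda_0)$ and the least $h$ such that $2^{\rho h}\ge m^3$.

Then $T=O(\log m)$ and the final time is $t=O(m)$. Each of the $O(m)$ relay paths has length $O(m)$, so $K=O(m^2)$. Since $M\ge m^3$ and $\Lambda\eta\le M/8$, condition (4) holds.

The resulting network is a rooted tree whose degree is bounded in terms of $p$ alone. It is constructed in polynomial time and has
$$n=O\bigl(m^{1+3\log_23}\bigr)=O(m^{5.8})$$
agents. By Lemma 6 and Proposition 2(c), the root $i$ has $\phi_{i,t}\ge M/2$ if $\Phi$ is true, and $\phi_{i,t}\le-M/2$ otherwise. Finally, $M/2\ge\sqrt n$ for large $m$, so the less likely state has posterior at most $\exp(-\sqrt n)$. ∎

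*Proof of Theorem 2.* Apply Proposition 2 with $W=4m$, and use stars with $D=m^3$ leaves as gadgets. Then $\Lambda\le J=O(m)$ and $K=O(m^2)$. Lemma 7 gives $M=Im^3$ and $\eta,\eta_0=O(\log m)$, so (4) holds.

The tree has $n=O(m^4)$ agents. By Lemma 6 and Proposition 2(c), the root's log-belief ratio is positive exactly when $\Phi$ is true. Its absolute value is at least $M(2m-1)-M/2=\Omega(n)$. ∎
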